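\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\truth}{a^{\dagger}}
\newcommand{\prior}{\mu_{0}}
\newcommand{\post}{\mu^{y_n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Posterior Consistency for an Elliptic Inverse Problem\\
through Jensen's Inequality and a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion coefficient is to be recovered from the solution of an elliptic
PDE, observed in Gaussian noise of vanishing size. Vollmer's theorem states
that, for any prior carried by a H\"older ball of uniformly positive
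coefficients, the posterior concentrates around the truth, at a rate governed
by the small ball probabilities of the prior. We give a short proof of this
theorem from two lemmas. The first uses Jensen's inequality to control
finitely many linear functionals of the solution under the posterior. The
second uses a maximum principle to show that finitely many functionals
control the coefficient. No tests, sieves or entropy bounds for function
classes are needed, and no stability result is quoted. The argument also
removes one hypothesis of the theorem and one of the two restrictions on its
rate.
\end{abstract}

\noindent AMS classification: 35R30, 62C10, 62G20.

\section{Introduction}

In groundwater modelling the permeability $a$ of a medium has to be inferred
from the pressure $p=p(a)$, which solves
\begin{equation}\label{eq:pde}
-\nabla\cdot(a\nabla p)=f\quad\text{in }D,\qquad p=0\quad\text{on }\partial D.
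\end{equation}
The Bayesian answer is a probability measure on coefficients, obtained by
conditioning a prior on noisy measurements of $p$. A basic check on this
answer is to generate the data from a fixed coefficient $\truth$ and to ask
whether the posterior concentrates around $\truth$ as the noise vanishes.

Vollmer \cite[Theorem 4.1]{V} answered this question for general bounded
priors. His argument first proves a regression theorem in the Cameron--Martin
norm of the noise by comparing exponents in the posterior density. It then
passes to the $C^2$-norm through embeddings and interpolation of Besov
spaces, and ends with the stability estimate of Richter \cite{Richter}.

The idea of this article is that convergence of the pressure in a strong norm
need not be proved at all. Put $w_a=p(a)-p(\truth)$. The uniform norm of
$a-\truth$ is bounded, up to an error $\ell^\alpha$, by local averages of
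$\nabla\cdot(\truth\nabla w_a)$ at scale $\ell$. Polynomially many of these
averages suffice, and each is a fixed linear functional of $w_a$. Under the
posterior, $J$ linear functionals can be controlled simultaneously at a cost
of $\log J$, whatever the prior and the forward map. Choosing $\ell$ then
proves the theorem.

\subsection*{Structure of this Article}

Section \ref{sec:prelim} describes the model, discusses earlier work and
states the theorem. Section \ref{sec:regression} contains the statistical
lemma. Section \ref{sec:elliptic} contains the stability lemma and the proof
of the theorem, and Section \ref{sec:conclusion} concludes. The textbook
facts on which we rely are stated in the appendix as (F1)--(F3).

\section{Preliminaries and Statement of the Result}\label{sec:prelim}

\subsection{The Bayesian Formulation of the Elliptic Problem}

Let $D\subset\R^d$ be a bounded smooth domain, and let $f$ be smooth on
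$\bar D$ with $f\ge f_{\min}>0$. The data are
\[
y_n=p(\truth)+n^{-1/2}\xi,\qquad
\xi\sim\mathcal N\big(0,(-\Delta_{\mathrm{Dirichlet}})^{-r}\big),\qquad r\ge0.
\]
The Cameron--Martin space of $\xi$ is the domain $\cH$ of
$(-\Delta_{\mathrm{Dirichlet}})^{r/2}$. Its inner product and norm are
written $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, without subscript. The
noise enters only through the centred Gaussian variables
$W(h)=\langle\xi,h\rangle$, $h\in\cH$, whose covariance is
$\E W(h)W(h')=\langle h,h'\rangle$. As in \cite{V}, the posterior for a prior
$\prior$ is defined by
\begin{equation}\label{eq:bayes}
\frac{d\post}{d\prior}(a)\propto
\exp\Big(n\langle y_n,p(a)\rangle-\frac n2\|p(a)\|^2\Big).
\end{equation}
This formula presupposes that $p(a)\in\cH$ for $\prior$-a.e.\ $a$, which is
therefore part of the model throughout; see Remark \ref{rem:CM}.

\subsection{Posterior Consistency and Earlier Work}

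\begin{definition}
The posterior is \emph{consistent} in a norm $\|\cdot\|_X$ if
$\post(\|a-\truth\|_X>\epsilon)\to0$ in probability for every $\epsilon>0$.
It is consistent \emph{with rate} $\epsilon_n$ if, for some $M$, this holds
with $M\epsilon_n$ in place of $\epsilon$.
\end{definition}

The usual route to such statements combines a lower bound on the normalising
constant with tests built from entropy bounds \cite{Schwartz,GGV}. For
\eqref{eq:pde} this was carried out by Giordano and Nickl \cite{GN}, who
obtain $L^2$-rates for Gaussian priors. The book \cite{Nickl} develops the
method, and \cite{Jambhale} applies it to dependent errors. Procedures that
first estimate the pressure and then invert are studied in \cite{KSV,Wang},
and minimax rates for linear functionals of $a$ in \cite{LCH}.

Our two lemmas are built from known ideas. The closest antecedent of Lemma
\ref{lem:stat} is the work of Gin\'e and Nickl \cite{GineNickl} and of Ray
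\cite{Ray}, where concentration of linear estimators replaces entropy in the
construction of tests. The way we use Jensen's inequality is that of
information-theoretic and PAC-Bayesian bounds \cite{Zhang,Catoni,ZhangGao};
here it is applied to the residual $y_n-p(a)$. Lemma \ref{lem:stab} starts
from Richter's view of \eqref{eq:pde} as a transport equation for $a$
\cite{Richter}. It adds a commutator estimate in the manner of Friedrichs and
of DiPerna and Lions \cite{DL}, for the boundary kernels of local polynomial
regression \cite{FG}.

\subsection{The Main Theorem}

We write
\[
B_\epsilon=\{a:\|a-\truth\|_{C^\beta}\le\epsilon\},\qquad
s_0=\max\{2+\tfrac d2-r,\,0\}.
\]

\begin{thm}\label{thm:main}
Let $\alpha>1$, $\beta>0$ and $\beta+1>r$. Suppose that $\prior$ is carried by
\[
\cA=\{a:\ a\ge\lambda,\ \|a\|_{C^\alpha}\le\Lambda\},\qquad\lambda>0,
\]
and that $\truth\in C^\beta$ satisfies $\prior(B_\epsilon)>0$ for all
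$\epsilon>0$. Then the posterior \eqref{eq:bayes} is consistent in
$C^{\tilde\alpha}$ for every $\tilde\alpha<\alpha$. If moreover
$\log\prior(B_\epsilon)\gtrsim-\epsilon^{-\rho}$ for some $\rho>0$, then it
is consistent in $L^\infty$ with rate $n^{-\kappa}$ for every
\begin{equation}\label{eq:rate}
\kappa<\frac{\alpha}{\alpha+s_0}\cdot\frac1{2+\rho}.
\end{equation}
\end{thm}

Theorem 4.1 of \cite{V} assumes in addition that $\alpha>r+\frac d2-2$, and
asserts the rate for
\[
\kappa<\Big(\frac{\alpha}{\alpha+2+\frac d2-r}\wedge1\Big)
\Big(\frac1{2+\rho}\wedge\frac{\alpha}{2(\alpha+1+\frac d{2r})}\Big).
\]
The first factor equals $\alpha/(\alpha+s_0)$, so Theorem \ref{thm:main}
contains that result.

\begin{rem}\label{rem:CM}
By (F1) and (F2), the requirement $p(a)\in\cH$ holds automatically when
$r<\min\{\alpha+1,\frac52\}$. For $r\ge\frac52$ the space $\cH$ carries
further boundary conditions, whereas \cite{V} identifies it with $H^r(D)$.
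Our proof uses $\cH$ only through the two inequalities \eqref{eq:CM}, so it
is valid under either reading. If $\cH=H^r(D)$, then $p(a)\in\cH$ whenever
$r<\alpha+1$.
\end{rem}

\begin{rem}\label{rem:gap}
The proof in \cite{V} uses a bound on $p(a)$ in $C^{\alpha+2}$. In general
$p(a)$ lies only in $C^{\alpha+1}$, as the one-dimensional formula
$p'=(c-\int_0^xf)/a$ shows. With this regularity, interpolation and Richter's
estimate give the factor $(\alpha-1)/(\alpha-1+s_0)$ in place of
$\alpha/(\alpha+s_0)$. Lemma \ref{lem:stab} yields the factor originally
claimed.
\end{rem}

\section{Linear Functionals in Bayesian Regression}\label{sec:regression}

In this section $\cH$ may be any separable Hilbert space, and
$a\mapsto w_a\in\cH$ any measurable map. We consider the random probability
measure
\begin{equation}\label{eq:post}
\post(da)=\frac{e^{\Phi_a}}{Z}\,\prior(da),\qquad
\Phi_a=\sqrt n\,W(w_a)-\frac n2\|w_a\|^2,\qquad Z=\int e^{\Phi_a}\,d\prior .
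\end{equation}
For $w_a=p(a)-p(\truth)$ this is \eqref{eq:bayes}, after a factor independent
of $a$ has been cancelled. Expanding $w_a$ in an orthonormal basis gives a
version of $W(w_a)$ that is jointly measurable in $a$ and the noise. Since
$\E e^{\Phi_a}=1$, we have $\E Z=1$, and $0<Z<\infty$ almost surely.

\begin{lem}\label{lem:stat}
Suppose that $\prior(B)>0$ and that $\|w_a\|\le\delta$ for $\prior$-a.e.\
$a\in B$. Then, for any $h_1,\dots,h_J$ in the unit ball of $\cH$,
\[
\E\int\max_{j\le J}\langle w_a,h_j\rangle^2\,\post(da)
\le4\delta^2+\frac8n\log\frac{2J^2}{\prior(B)}.
\]
\end{lem}

\begin{proof}
We measure the noise and the residual $\sqrt n\,(y_n-p(a))$ by
\[
R=\max_j|W(h_j)|,\qquad R_a=\max_j\big|W(h_j)-\sqrt n\,\langle w_a,h_j\rangle\big|.
\]
A centred Gaussian $G$ of variance at most one has $\E e^{G^2/4}\le\sqrt2$.
Hence $\E e^{R^2/4}\le\sqrt2J$, and so $\E R^2\le4\log(\sqrt2J)$.

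Weighting the law of the noise by $e^{\Phi_a}$ shifts the Gaussian vector
$(W(h_j))_j$ by $(\sqrt n\,\langle w_a,h_j\rangle)_j$. Therefore
$\E e^{\Phi_a+R_a^2/4}=\E e^{R^2/4}$ for each $a$. Jensen's inequality for
the joint law of the noise and of $a\sim\post$, followed by Fubini's theorem,
gives
\[
\E\log Z+\frac14\,\E\int R_a^2\,d\post
\le\log\E\int Ze^{R_a^2/4}\,d\post
=\log\int\E e^{\Phi_a+R_a^2/4}\,d\prior\le\log(\sqrt2J).
\]
Jensen's inequality for the prior conditioned on $B$ gives
\[
\E\log Z\ge\log\prior(B)+\frac1{\prior(B)}\int_B\E\Phi_a\,d\prior
\ge\log\prior(B)-\frac{n\delta^2}2 .
\]
The claim follows because $n\max_j\langle w_a,h_j\rangle^2\le2R^2+2R_a^2$.
\end{proof}

\begin{rem}
Although we do not need it, the regression theorem \cite[Theorem 3.3]{V}
follows as well. There $w_a=a-\truth$, the noise covariance $\Gamma$ has
eigenvalues $\lambda_k^2$ with $\sum_k\lambda_k^{2\sigma}<\infty$ for all
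$\sigma>\sigma_0$, and $\|\Gamma^{-(t-1)/2}w_a\|\le U$ for some $t>1$. For
$0<\tau\le1$, the eigenvectors with $\lambda_k>\tau$ span a space of
dimension $N\lesssim\tau^{-2\sigma}$, and the component of $w_a$ orthogonal
to it has norm at most $U\tau^{t-1}$. Taking for $(h_j)$ a $\frac12$-net of
its unit sphere, with $J\le5^N$, we get
\[
\E\int\|w_a\|^2\,d\post\lesssim\tau^{2(t-1)}+\delta^2
+\frac{\tau^{-2\sigma}-\log\prior(\|w_a\|\le\delta)}n .
\]
This gives consistency when all these prior probabilities are positive. If
their logarithm is $\gtrsim-\delta^{-\rho}$, it gives the rate $n^{-\kappa}$
for all $\kappa<\frac1{2+\rho}\wedge\frac{t-1}{2(t-1+\sigma_0)}$, which is
the range stated there.
\end{rem}

\section{Posterior Consistency for the Elliptic Problem}\label{sec:elliptic}

The hypotheses of Theorem \ref{thm:main} persist when $\alpha$ and $\beta$
are slightly decreased, and the conditions on $\tilde\alpha$ and $\kappa$ are
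strict. We may thus assume that $\alpha$ and $\beta$ are not integers. Then
$\cA$ is closed under uniform limits, so $\truth\in\cA$. We put
\[
w_a=p(a)-p(\truth),\qquad Lw=\nabla\cdot(\truth\nabla w).
\]
By (F1), $p(a)$ is bounded in $C^{\alpha+1}$ uniformly over $\cA$. Implied
constants below do not depend on $a\in\cA$, $x\in\bar D$, $\ell$, $\epsilon$
or $n$.

\subsection{Stability from Local Averages}

We need an average that reproduces polynomials and samples only points of
$D$. Fix a smooth, non-zero $\omega\ge0$ supported in the unit ball, and an
orthonormal basis $(q_i)$ of the polynomials of degree at most $2\alpha$ in
$L^2(\omega\,dz)$. Fix a smooth, compactly supported vector field $V$ on
$\R^d$ that equals twice the inward unit normal on $\partial D$, and set
\[
K(x,z)=\omega(z-V(x))\sum_iq_i(z-V(x))\,q_i(-V(x)).
\]
Expanding $P(\cdot+V(x))$ in the basis $(q_i)$ shows that
\begin{equation}\label{eq:moments}
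\int K(x,z)P(z)\,dz=P(0),\qquad\text{and hence}\qquad
\int\nabla_xK(x,z)P(z)\,dz=0,
\end{equation}
for every polynomial $P$ of degree at most $2\alpha$. If $x$ is near
$\partial D$ and $|z-V(x)|\le1$, then $z$ has inward normal component at
least $\frac12$. So there is $\ell_0\in(0,\frac12]$ such that
$k_x(y)=\ell^{-d}K(x,(y-x)/\ell)$ belongs to $C_c^\infty(D)$ for all
$x\in\bar D$ and $0<\ell\le\ell_0$. For such $\ell$ we define
\[
Sv(x)=\int K(x,z)\,v(x+\ell z)\,dz=\int_Dk_x\,v .
\]

\begin{lem}\label{lem:stab}
For $a\in\cA$ and $0<\ell\le\ell_0$,
\[
\|a-\truth\|_\infty\lesssim\ell^\alpha+\|S(Lw_a)\|_\infty .
\]
\end{lem}

\begin{proof}
Put $u=1-\truth/a$, $b=a\nabla p(a)$ and $Tv=fv-b\cdot\nabla v$. Both $u$ and
$b$ are bounded in $C^\alpha$. Since $\nabla\cdot b=-f$,
\begin{equation}\label{eq:transport}
Tu=-\nabla\cdot(ub)=f+\nabla\cdot(\truth\nabla p(a))=Lw_a .
\end{equation}

\emph{Maximum principle.} As $f>0$, we have $p(a)\ge0$ in $D$. So on
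$\partial D$ the field $b$ is a non-negative multiple of the inward normal.
At a maximum point of $v\in C^1(\bar D)$, whether interior or on the
boundary, it follows that $b\cdot\nabla v\le0$, that is $fv\le Tv$. Applying
this to $v$ and $-v$ gives
\begin{equation}\label{eq:max}
f_{\min}\|v\|_\infty\le\|Tv\|_\infty .
\end{equation}

\emph{Commuting $S$ and $T$.} Fix $x\in\bar D$. Suppose that
$F(x+\eta)=P(\eta)+O(|\eta|^\alpha)$ with $P$ a polynomial of degree at most
$2\alpha$. Then \eqref{eq:moments} yields
\[
SF(x)=F(x)+O(\ell^\alpha),\qquad
\int\nabla_xK(x,z)F(x+\ell z)\,dz=O(\ell^\alpha).
\]
By Taylor's theorem this applies to $F=u$ and $F=fu$. It also applies to
$F=(b-b(x))\cdot\nabla u$. Indeed, the first factor is a polynomial of size
$O(|\eta|)$ up to an error $O(|\eta|^\alpha)$, and the second is a bounded
polynomial up to an error $O(|\eta|^{\alpha-1})$. Thus, at $x$ and up to
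errors $O(\ell^\alpha)$,
\[
Su=u,\qquad S(fu)=fu,\qquad\nabla Su=S\nabla u,\qquad
S(b\cdot\nabla u)=b\cdot S\nabla u .
\]
Together these give $T(Su)=S(Tu)+O(\ell^\alpha)$. Using \eqref{eq:max} with
$v=Su$, and then \eqref{eq:transport}, we conclude that
\[
\|a-\truth\|_\infty\lesssim\|u\|_\infty\lesssim\ell^\alpha+\|Su\|_\infty
\lesssim\ell^\alpha+\|S(Lw_a)\|_\infty .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
\emph{Small balls.} The difference $w_a$ vanishes on $\partial D$ and solves
$\nabla\cdot(a\nabla w_a)=\nabla\cdot((\truth-a)\nabla p(\truth))$. So (F1)
gives $\|w_a\|_{C^{\beta+1}}\lesssim\|a-\truth\|_{C^\beta}$ for
$a\in\cA\cap B_1$. Choose $a_k\in\cA$ with $a_k\to\truth$ in $C^\beta$ and
$p(a_k)\in\cH$. By \eqref{eq:CM} the sequence $p(a_k)$ is Cauchy in $\cH$,
whence $p(\truth)\in\cH$. The posterior therefore has the form
\eqref{eq:post}, and \eqref{eq:CM} shows that $\|w_a\|\lesssim\epsilon$ for
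$\prior$-a.e.\ $a\in B_\epsilon$ when $\epsilon\le1$.

\emph{Finitely many functionals.} Fix $s>s_0$. The functional
$w\mapsto\int_Dw\,Lk_x$ equals $S(Lw)(x)$ for $w\in C^2$. Its norm on $L^2$
is $\|Lk_x\|_{L^2}\lesssim\ell^{-2-d/2}$. If $m>\max\{r,2+\frac d2\}$, then
$H^m\subset C^2$, so its norm on $H^m$ is $\lesssim\|k_x\|_{L^1}\lesssim1$.
By (F3) its norm on $H^r$, and hence on $\cH$, is
\[
\lesssim\ell^{-(2+d/2)(1-r/m)}\le\ell^{-s},
\]
provided that $m$ is chosen close enough to $\max\{r,2+\frac d2\}$.

Take an $\ell^{\alpha+1}$-net $x_1,\dots,x_J$ of $\bar D$ with
$J\lesssim\ell^{-d(\alpha+1)}$. Since $\|Lw_a\|_\infty\lesssim1$ and
$\|k_x-k_{x'}\|_{L^1}\lesssim|x-x'|/\ell$, restricting the supremum in Lemma
\ref{lem:stab} to the net costs $O(\ell^\alpha)$. By the Riesz representation
theorem there are thus $h_1,\dots,h_J$ in the unit ball of $\cH$, independent
of $a$, such that
\[
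\|a-\truth\|_\infty\lesssim\ell^\alpha+\ell^{-s}\max_{j\le J}|\langle w_a,h_j\rangle|
\qquad\text{for $\prior$-a.e.\ }a .
\]

\emph{Conclusion.} Lemma \ref{lem:stat} with $B=B_\epsilon$ now gives, for
all $\epsilon\le1$ and $\ell\le\ell_0$,
\begin{equation}\label{eq:master}
\E\int\|a-\truth\|_\infty^2\,\post(da)\lesssim
\ell^{2\alpha}+\ell^{-2s}\Big(\epsilon^2+\frac1n\log\frac1{\ell\,\prior(B_\epsilon)}\Big).
\end{equation}
Letting $n\to\infty$, then $\epsilon\to0$ and then $\ell\to0$, we see that
the left-hand side tends to zero. Markov's inequality gives consistency in
$L^\infty$. Since $a-\truth$ is bounded in $C^\alpha$, consistency in
$C^{\tilde\alpha}$ follows from (F3).

Under the small ball condition, take $\epsilon=n^{-1/(2+\rho)}$ and
$\ell=\epsilon^{1/(\alpha+s)}$ for large $n$. The bracket in
\eqref{eq:master} is then $\lesssim\epsilon^2$, so the right-hand side is
$\lesssim\epsilon^{2\alpha/(\alpha+s)}$. If $\kappa$ satisfies
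\eqref{eq:rate} and $s$ is close enough to $s_0$, this is $o(n^{-2\kappa})$.
Markov's inequality completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Consistency and the rate both come from the single non-asymptotic bound
\eqref{eq:master}. Lemma \ref{lem:stat} makes no reference to the PDE. It
applies to any inverse problem with Gaussian noise in which the unknown is
approximately controlled by finitely many linear functionals of the output.
The results of \cite{V} on unbounded regression priors and on pointwise
observations are separate statements, and we have not treated them here.

\appendix
\section{Notation and Standard Tools}

We write $A\lesssim B$ or $A=O(B)$ for an inequality up to a multiplicative
constant. The spaces $C^\gamma=C^\gamma(\bar D)$ and $H^t=H^t(D)$ are the
usual H\"older and Sobolev spaces.

\paragraph{(F1) Schauder estimate \cite[Chapter 6 and Section 8.11]{GT}.}
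Let $\gamma>0$ be a non-integer, $a\ge\lambda>0$ and
$\|a\|_{C^\gamma}\le M$. The solution $w\in H^1_0$ of
$\nabla\cdot(a\nabla w)=\nabla\cdot F$ satisfies
\[
\|w\|_{C^{\gamma+1}}\le C(D,\gamma,\lambda,M)\,\|F\|_{C^\gamma}.
\]
This covers \eqref{eq:pde}, because $f$ is the divergence of a smooth field.

\paragraph{(F2) The Cameron--Martin space \cite{Fujiwara,Grisvard}.}
The space $\cH$ consists of the $w\in H^r$ with $\Delta^jw=0$ on $\partial D$
for all integers $j\ge0$ with $2j<r-\frac12$, and its norm is equivalent to
that of $H^r$. The exception is $r=2k+\frac12$ with $k$ an integer. Then
$\|\operatorname{dist}(\cdot,\partial D)^{-1/2}\Delta^kw\|_{L^2}$ must also
be finite, and is added to the norm. Consequently, for $\gamma>r$,
\begin{equation}\label{eq:CM}
\|w\|_{H^r}\lesssim\|w\|\quad(w\in\cH),\qquad
\|w\|\lesssim\|w\|_{C^\gamma}\quad(w\in\cH\cap C^\gamma).
\end{equation}
The second inequality follows from $C^\gamma\subset H^r$. In the exceptional
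case, finiteness of the additional term forces the continuous function
$\Delta^kw$ to vanish on $\partial D$, and that term is then
$\lesssim\|w\|_{C^\gamma}$.

\paragraph{(F3) Interpolation \cite{Triebel}.}
Let $0\le r<m$. A linear functional with norm at most $M_0$ on $L^2$ and at
most $M_1$ on $H^m$ has norm $\lesssim M_0^{1-r/m}M_1^{r/m}$ on $H^r$. For
$0\le\tilde\alpha<\alpha$ one has
$\|v\|_{C^{\tilde\alpha}}\lesssim
\|v\|_\infty^{1-\tilde\alpha/\alpha}\|v\|_{C^\alpha}^{\tilde\alpha/\alpha}$.

\end{document}
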